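# Parabolicity of maximal surfaces across the light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete surface of non-negative curvature. Albujer and Alías proved that a maximal surface with boundary in $M\times\mathbb R_1$ is parabolic if $\phi=r^2-h^2$ is eventually positive and proper. We show that, for a proper immersion, it suffices that $\phi$ be bounded below, or that one level set of $\phi$ be compact. This is nearly optimal: we construct a non-parabolic, properly immersed maximal surface in $\mathbb L^3$, without singularities, on which $\phi\ge -r^{o(1)}$. We also prove that maximal graphs over arbitrary closed smooth domains are parabolic when $M$ is a plane of total curvature less than $2\pi$. Finally, we disprove a conjecture of Mazet, Rodríguez and Rosenberg on harmonic diffeomorphisms.

## 1. Introduction

Let $M$ be a complete connected Riemannian surface with Gaussian curvature $K$. Give $M\times\mathbb R_1$ the metric $g_M-dt^2$, and write $\mathbb L^3=\mathbb R^2\times\mathbb R_1$. A *maximal surface* is a spacelike immersion $(\pi,h):\Sigma\to M\times\mathbb R_1$ with zero mean curvature. Then $\pi$ is a harmonic map and $h$ is a harmonic function.

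Unless stated otherwise, $\Sigma$ is connected and has non-empty smooth boundary, which need not be compact. It is *parabolic* if every bounded harmonic function vanishing on $\partial\Sigma$ is zero. Equivalently, Brownian motion hits $\partial\Sigma$ almost surely. Fix $x_0\in M$ and put
$$r=\operatorname{dist}_M(x_0,\pi(\cdot)),\qquad \phi=r^2-h^2 .$$

### Known results

* If $K\ge0$ and $\phi$ is eventually positive and proper, then $\Sigma$ is parabolic. This is the main theorem of Albujer and Alías [AA2]. The case of $\mathbb L^3$ is due to Fernández and López [FL1]. Both papers deduce that maximal graphs over starlike domains are parabolic.
* In $\mathbb L^3$ it suffices that the immersion be proper and that $\phi\ge\varepsilon>0$ outside a compact set, even if singularities are allowed [FL2, Theorem 4.2]. This is the strongest criterion of this type that I know.
* Alarcón [Al] constructed a proper maximal disc of hyperbolic type in $\mathbb L^3$. It has singularities, so it does not decide whether properness suffices for spacelike immersions.
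* Neel [Ne] proved that minimal graphs in $\mathbb R^3$ are parabolic. By Calabi's duality, this covers maximal graphs in $\mathbb L^3$ over simply connected domains.
* Mazet, Rodríguez and Rosenberg [MRR], extending work of Heinz and Schoen, showed that the source of a harmonic diffeomorphism onto a complete surface with *compact* boundary and $\int_{B_R}K^-=O(\log R)$ is parabolic. They conjectured that there is no harmonic diffeomorphism from the disc onto a plane with a complete parabolic metric.

### New results

The criteria of [AA2, FL1, FL2] rest on the superharmonicity of $\log\phi$, so they stop at the light cone. Ours does not.

**Theorem A.** *Let $K\ge0$ and let $\Sigma$ be a properly immersed maximal surface in $M\times\mathbb R_1$. If $\{\phi=c\}$ is compact or empty for some $c\in\mathbb R$, then $\Sigma$ is parabolic. In particular, $\Sigma$ is parabolic if $\phi$ is bounded below.*

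If $\phi$ is proper, so is the immersion. Hence Theorem A contains the theorem of [AA2]. For surfaces without singularities it also contains [FL2, Theorem 4.2].

The next result shows that properness alone is not enough. It also shows that $\phi\ge -C$ cannot be weakened to $\phi\ge-Cr^\varepsilon$ for any $\varepsilon>0$.

**Theorem B.** *For every $\eta\in(0,1)$ there is a non-parabolic, properly immersed maximal surface in $\mathbb L^3$, without singular or branch points, on which*
$$r>2,\qquad |h|<r+\eta,\qquad \phi\ge-\exp\big(C(\log r)^{6/7}\big).$$

**Corollary C.** *There are compactly supported perturbations $M$ of the Euclidean plane, arbitrarily small in $C^\infty$, such that $M\times\mathbb R_1$ contains a non-parabolic maximal surface on which $\phi$ is positive and proper.*

So the hypothesis $K\ge0$ cannot be replaced by smallness or decay of $K^-$. For graphs the situation is better: neither a condition on $\phi$ nor starlikeness is needed.

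**Theorem D.** *Let $M$ be diffeomorphic to $\mathbb R^2$, with $K\ge0$ outside a compact set and $\int_MK<2\pi$. If $\Sigma$ admits a proper injective harmonic map into $M$, then $\Sigma$ is parabolic. In particular, every maximal graph in $M\times\mathbb R_1$, and every minimal graph in $M\times\mathbb R$, over a closed domain with non-empty smooth boundary is parabolic. The domain may be infinitely connected.*

**Theorem E.** *There is a complete metric on the plane, conformal to $\mathbb C$, over which there is a bounded entire maximal graph conformal to the disc. Its projection is a harmonic diffeomorphism, so the conjecture of [MRR] is false.*

Two questions remain open here: the exact threshold between Theorems A and B, and the case $\int K=2\pi$ of Theorem D. Auxiliary notation is local to each section.

## 2. Proof of Theorem A

Let $N$ be the future unit normal, $A$ the shape operator, and $\Theta=-\langle N,\partial_t\rangle\ge1$. We use the standard identities [AA1], [AA2, §§2, 4]
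$$|\nabla h|^2=\Theta^2-1,\qquad \Delta\frac1\Theta=-\frac1\Theta\Big(K(\Theta^2-1)+\frac{|A|^2}{\Theta^2}\Big)\le0. \tag{2.1}$$
The new ingredient is the function
$$y=|h|/\Theta .$$
A concave extension of $\log\phi$ across the light cone fails to be superharmonic only where $y$ is bounded. In that region, a bounded function of $y$ is superharmonic enough to compensate.

To handle the cut locus we use Calabi's barriers [Ca]. A continuous function is superharmonic if, at every point and for every $\varepsilon>0$, it is touched from above by a smooth function whose Laplacian at that point is at most $\varepsilon$.

**Lemma 2.1.** *Let $p$ be an interior point with $\phi(p)\ge-1$, and let $\varepsilon>0$. Then $\phi$ is touched from above at $p$ by a smooth function $\tilde\phi$ such that, at $p$,*
$$\Delta\tilde\phi\le4+\varepsilon,\qquad |\nabla\tilde\phi|^2\ge4\phi,\qquad |\nabla\tilde\phi|\ge y-1 .$$

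*Proof.* If $r(p)=0$, take $\tilde r^2=r^2$. Otherwise, let $x_\delta$ be the point at a small distance $\delta$ from $x_0$ on a minimizing geodesic to $\pi(p)$, and put $\tilde r=\delta+\operatorname{dist}(x_\delta,\cdot)$. Then $\tilde r^2$ is smooth near $\pi(p)$ and touches $r^2$ from above. Hessian comparison gives $\operatorname{Hess}\tilde r^2\le(2+o(1))g_M$ at $\pi(p)$ as $\delta\to0$.

Put $\tilde\phi=\tilde r^2-h^2$. The map $\pi$ is harmonic and $|d\pi|^2=\Theta^2+1$, so
$$\Delta\tilde\phi\le(2+o(1))(\Theta^2+1)-2(\Theta^2-1)=4+o(1).$$

Let $X$ be half the ambient gradient of $\tilde r^2-t^2$ at $p$, and let $\sigma=\langle X,N\rangle$. Then
$$\langle X,X\rangle=\phi,\qquad \langle X,\partial_t\rangle=-h,\qquad X=X^\top-\sigma N,\qquad\nabla\tilde\phi=2X^\top.$$
Thus $|X^\top|^2=\phi+\sigma^2$. This gives the second inequality, and also $|\sigma|\le|X^\top|+1$. Finally, $|\partial_t^\top|\le\Theta$ yields
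$$|h|\le\Theta(|X^\top|+|\sigma|)\le\Theta(|\nabla\tilde\phi|+1).\qquad\square$$

**Lemma 2.2.** *On $\{h\ne0\}$, the function $H=y^{1/4}/(1+y^{1/4})$ satisfies*
$$\Delta H\le-\frac{y^{1/4}}{8(1+y^{1/4})^2}\cdot\frac{\Theta^2-1}{h^2}.$$

*Proof.* Put $s=y^{1/4}$, $P=\nabla\log|h|$ and $P'=\nabla\log(1/\Theta)$. By (2.1) and $\Delta h=0$,
$$\frac{\Delta s}{s}=\Delta\log s+|\nabla\log s|^2\le-\tfrac14\big(|P|^2+|P'|^2\big)+\tfrac1{16}|P+P'|^2\le-\tfrac18|P|^2 .$$
Now compose with the increasing concave function $s/(1+s)$. $\square$

*Proof of Theorem A.* After scaling the ambient metric, assume $|c|\le1$. Let $\Sigma^+=\{\phi>c\}$. Fix a smooth function $G$ on $[-1,\infty)$ with $G'>0$, $G''<0$, and $G=\log$ on $[1,\infty)$.

*Step 1: compensation.* We have $\Delta G(\tilde\phi)=G'\Delta\tilde\phi+G''|\nabla\tilde\phi|^2$. By Lemma 2.1 there are constants $C_1,C_2>0$ such that, in the barrier sense on $\Sigma^+$,
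$$\Delta G(\phi)\le C_2\ \text{ everywhere},\qquad \Delta G(\phi)\le0\ \text{ wherever }\phi\ge1\text{ or }y\ge C_1 .$$
If $y\le C_1$ and $|h|>2C_1$, then $\Theta>2$, so $(\Theta^2-1)/h^2\ge3/(4y^2)$. At such points Lemma 2.2 gives
$$\Delta H\le-\tfrac3{32}\,C_1^{-7/4}\,(1+C_1^{1/4})^{-2}.$$
Hence, for a large constant $C_3$, the function $U_1=G(\phi)+C_3H$ is superharmonic on $\Sigma^+\cap\{|h|>2C_1\}$.

*Step 2: gluing.* Put $B=C_3+1$. The function $U_2=\frac12\log\phi+B$ is superharmonic on $\{\phi>1\}$. Since $0\le H<1$, we have $U_1<U_2$ where $1<\phi<e^2$, and $U_2<U_1$ where $\phi>e^{2B}$. Define $U$ on $\Sigma^+$ by
$$U=U_1\ \text{ where }\phi<e^2,\qquad U=\min(U_1,U_2)\ \text{ where }\phi>1.$$
Then $U$ is continuous and bounded below, and $U\to\infty$ as $\phi\to\infty$. It is superharmonic outside
$$K_0=\{\phi=c\}\cup\{\phi\le e^{2B},\ |h|\le2C_1\}.$$
The set $K_0$ is compact, because by properness every set $\{\phi\le a,\ |h|\le a\}$ is compact. Add a constant so that $U\ge0$, and put $U=0$ off $\Sigma^+$.

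*Step 3: the maximum principle.* As in [FL2], we now use a second barrier, $|h|$. If $\Sigma$ is not parabolic, there is a bounded harmonic function $v$ with $v|_{\partial\Sigma}=0$ and $\sup v=1$. The supremum is not attained, so we can choose $m\in(0,1)$ with $v<m$ on $K_0$.

For small $\varepsilon>0$, the function $w=(v-m-\varepsilon U)_+$ is not identically zero. It is bounded, continuous and subharmonic, and it vanishes near $K_0\cup\partial\Sigma$. Moreover $\phi$ is bounded above on $\operatorname{supp}w$, so $|h|$ is proper on $\operatorname{supp}w$.

Let $m'$ be the maximum of $w$ on the compact set $\{h=0\}\cap\operatorname{supp}w$, with $m'=0$ if that set is empty. For $\varepsilon'>0$, the function $w-m'-\varepsilon'|h|$ is subharmonic on $\{h\neq0\}$. It is non-positive on $\{h=0\}$, on $\partial\Sigma$, and outside a compact set. So it is non-positive everywhere.

Letting $\varepsilon'\to0$ gives $w\le m'$. Thus $w$ attains a positive maximum at an interior point, and is constant. This contradicts $w|_{\partial\Sigma}=0$. $\square$

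## 3. Proof of Theorem B

We design a random walk of Weierstrass data that escapes to infinity, and then realize it on a single disc. Let $\mathbb D$ be the unit disc, $\mathbb T=\partial\mathbb D$, and $m$ normalized arc length on $\mathbb T$.

### 3.1. Coordinates

Identify $\mathbb L^3$ with $\mathbb R^3$ carrying the quadratic form $Q(x)=x_2^2-x_1x_3$, where
$$h=\tfrac12(x_1+x_3),\qquad r^2=x_2^2+\tfrac14(x_1-x_3)^2,\qquad\phi=Q.$$
We write $|x|$ for the Euclidean norm. A *state* is a pair $(g,x)\in\mathbb C\times\mathbb R^3$, and we write $g=a+ib$. A *disc* is a map $F=(g,x)$ from $\overline{\mathbb D}$ to the space of states such that
$$dx=\operatorname{Re}\big[(1,g,g^2)\,d\xi\big], \tag{3.1}$$
with $g$ and $\xi$ holomorphic near $\overline{\mathbb D}$. Then $x$ is harmonic and $Q(dx)=b^2|d\xi|^2$. So $x$ is a conformal maximal immersion wherever $b>0$ and $d\xi\ne0$.

Define two functions of the state:
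$$Z=x_2-\bar g\,x_1,\qquad S=\tfrac12\big(x_3-2ax_2+|g|^2x_1\big).$$
Direct computation gives
$$\operatorname{Im}Z=bx_1,\qquad Q=|Z|^2-2Sx_1,\qquad dS=-\operatorname{Re}(Z\,dg)\ \text{ on every disc}. \tag{3.2}$$
The map $\nu(g)=(1,a,|g|^2)/b$ is the standard isometry from the hyperbolic upper half-plane onto a sheet of $\{Q=-1\}$, and $S/b=-\langle x,\nu(g)\rangle$.

### 3.2. Attaching discs

Let $U,T$ be open sets of states. For $s\in U$ put
$$p(s)=p_{U,T}(s)=\sup\big\{m(\mathbb T\cap F^{-1}(T)):\ F\text{ a disc},\ F(0)=s,\ F(\overline{\mathbb D})\subset U\big\}.$$
Since $U$ and $T$ are open, $p$ is lower semicontinuous, and discs with polynomial data $(g,\xi)$ give the same supremum. For $E\subset\mathbb T$ write
$$E[\rho]=\{z:\rho\le|z|\le1,\ z/|z|\in E\}.$$

The next lemma adapts the disc method of Poletsky [Po] and Bu–Schachermayer [BS]. Compare the Riemann–Hilbert method for null curves in [AF].

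**Lemma 3.1.** *Let $F$ be a disc, $E\subset\mathbb T$ compact and $0<\rho<1$, with $F(E[\rho])\subset U$. For every $\varepsilon>0$ there is a disc $\tilde F$ with $\tilde F(0)=F(0)$ such that*

1. *$|\tilde F-F|<\varepsilon$ on $\{|z|\le\rho\}$;*
2. *$\tilde F(E[\rho])\subset U$;*
3. *$m(E\cap \tilde F^{-1}(T))>\int_Ep\circ F\,dm-\varepsilon$.*

*Proof.* By approximation and Fatou's lemma, we may assume that the data $g,\xi$ of $F$ are polynomials. For polynomials $\alpha,\beta$ in $\zeta$ vanishing at $0$, let $D(z;\alpha,\beta)$ be the disc with centre $F(z)$ and data $(g(z)+\alpha(\zeta),\beta(\zeta))$.

Choose a continuous function $f<p\circ F$ on $E$ with $\int_E f>\int_Ep\circ F-\varepsilon/2$. By openness and compactness, there are finitely many disjoint open arcs $I_j$, covering $E$ up to a finite set, and polynomials $\alpha_j,\beta_j$, with the following property. For $z\in E\cap I_j$, the disc $D(z;\alpha_j,\beta_j)$ lies in $U$ and maps a subset of $\mathbb T$ of measure greater than $f(z)$ into $T$.

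Take $\chi_j\in C_c(I_j,[0,1])$ equal to $1$ on most of $I_j$, and put
$$\alpha(z,\zeta)=\sum_j\alpha_j(\chi_j(z)\zeta),\quad \beta(z,\zeta)=\sum_j\beta_j(\chi_j(z)\zeta),\quad D_z=D\big(z;\alpha(z,\cdot),\beta(z,\cdot)\big).$$
Then $D_z(\overline{\mathbb D})\subset U$ for all $z\in E$, and
$$(m\otimes m)\{(z,\zeta)\in E\times\mathbb T: D_z(\zeta)\in T\}>\int_Ep\circ F\,dm-\varepsilon. \tag{3.3}$$
The functions $\alpha,\beta$ are polynomials in $\zeta$ without constant term, whose coefficients are continuous in $z\in\mathbb T$. Both properties persist when these coefficients are replaced by uniformly close Laurent polynomials. Make this replacement, so that $D_z$ is defined for all $z\ne0$.

For large $N$, the functions $g_N=g+\alpha(z,z^N)$ and $\xi_N=\xi+\beta(z,z^N)$ are polynomials. They define a disc $F_N$ centred at $F(0)$. For $l=0,1,2$ put
$$\Phi_l(z,\zeta)=\int_0^\zeta(g+\alpha)^l\,\partial_\zeta\beta\,d\zeta.$$
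Then
$$g_N^l\,d\xi_N-g^l\,d\xi-d\big[\Phi_l(z,z^N)\big]=R_l(z,z^N)\,dz,$$
where $R_l$ is a polynomial in $z,z^{-1},\zeta$ that is divisible by $\zeta$ and independent of $N$. Integrating monomials gives
$$F_N(z)=D_z(z^N)+O(1/N)\quad\text{uniformly for }0<|z|\le1. \tag{3.4}$$

In particular $F_N\to F$ locally uniformly in $\mathbb D$, which gives (1). Choose $\rho'\in(\rho,1)$ such that $D_z(\overline{\mathbb D})\subset U$ for $z\in E[\rho']$. For large $N$, (2) follows from (3.4) where $|z|\ge\rho'$, and from the convergence where $|z|\le\rho'$.

Finally, by the Riemann–Lebesgue lemma, the images of $1_Em$ under $z\mapsto(z,z^N)$ converge weakly to $1_Em\otimes m$. As $T$ is open, (3.3) and (3.4) give (3) for large $N$. $\square$

Taking $E=\mathbb T$, we obtain
$$p(F(0))\ge\int_{\mathbb T}p\circ F\,dm\qquad\text{for every disc }F\text{ in }U. \tag{3.5}$$
A *move* is the passage from $F(0)$ to $F(\zeta)$, where $F$ is a disc in $U$ and $\zeta\in\mathbb T$ is uniformly random. By (3.5), $p$ is a supermartingale under moves.

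### 3.3. A move with positive drift

Put $Y=b|Z|$ and $W=b^2|Z|$.

**Lemma 3.2.** *Let $\delta>0$ be smaller than a suitable absolute constant. Every state with $b_0>0$ and $Z_0\ne0$ is the centre of a disc, depending continuously on the state, on which*
$$b\ge b_0/2,\qquad |Z|\ge|Z_0|/4,\qquad Y\le2Y_0,\qquad|S-S_0|\le2\delta Y_0,$$
*and whose boundary means satisfy*
$$\int b\,dm=b_0,\qquad\int Y\,dm\ge\tfrac{21}{20}Y_0,\qquad\int W^{-\delta/5}\,dm\le W_0^{-\delta/5}.$$

*Proof.* Let $u=\bar Z_0/Z_0$. Take $g=g_0+\alpha\zeta$ and $\xi=\beta\zeta$, where $\alpha=i\delta b_0u$ and $\beta=-iZ_0/(2b_0)$. Then $b=b_0(1+\delta\operatorname{Re}(u\zeta))$. By (3.1),
$$Z=Z_0+ib_0\beta\zeta+\tfrac12\operatorname{Re}(\alpha\beta\zeta^2)-\bar\alpha\bar\zeta\,\big(x_1(0)+\operatorname{Re}(\beta\zeta)\big).$$
Using $2ib_0x_1(0)=Z_0-\bar Z_0$, this becomes
$$\frac Z{Z_0}=1+\frac\zeta2+\delta\Psi,\qquad \Psi=\frac{\bar u}4|\zeta|^2+\frac{\bar u-1}2\,\bar\zeta+\frac u8\zeta^2-\frac18\bar\zeta^2,\qquad |\Psi|\le\frac32.$$
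The pointwise bounds follow, the last one from (3.2). Parseval's identity for $(1+\zeta/2)^{1/2}$ gives $\int|1+\zeta/2|\,dm\ge17/16$. This proves the bound on $\int Y$.

Let $\lambda=\log(W/W_0)$, so that $|\lambda|\le1$. Expand $(1+\zeta/2)^{-1}=1-\zeta/2+\zeta^2/4-\cdots$. Then
$$\int\lambda\,dm=\delta\operatorname{Re}\int\frac{\Psi\,dm}{1+\zeta/2}+O(\delta^2)=\delta\operatorname{Re}\Big(\frac{\bar u}4-\frac{\bar u-1}4-\frac1{32}\Big)+O(\delta^2)=\frac{7\delta}{32}+O(\delta^2).$$
This is at least $\kappa:=\delta/5$. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$, we get $\int e^{-\kappa\lambda}dm\le1-\kappa^2+\kappa^2=1$. $\square$

### 3.4. One cycle

For large integers $k$ put
$$\Lambda_k=e^{k^6},\qquad B_k=e^{-k^7/20},\qquad\eta_k=e^{-k^7/30},$$
and define the open sets
$$T_k=\{0<b<B_k,\ \ |S|<b,\ \ \Lambda_k<|Z|<2\Lambda_k\},$$
$$U_k=\{b>0,\ \ |x|>k,\ \ Q(x)>-\min(\eta_k|x_1|,\Lambda_k^8)\}.$$
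A state lies in $U_k$ provided that
$$b>0,\qquad|Z|>k+1,\qquad2|S|\le\eta_k,\qquad|S|<\Lambda_k^4\,b. \tag{3.6}$$
Indeed, (3.2) then gives $Q>-\eta_k|x_1|$, and $Q\ge b^2x_1^2-2Sx_1\ge-S^2/b^2$, and $|Z|^2\le|x|^2+|x|$. In particular $T_k\subset U_k$.

Note also that a disc centred in $U_k$ with $x$ constant lies in $U_k$ as long as $b>0$ on it.

**Proposition 3.3.** *There is an absolute constant $C$ such that $p_{U_k,T_{k+1}}\ge1-Ck^{-2}$ on $T_k$ for all large $k$.*

*Proof.* Write $L=k^2$ and $\Lambda=\Lambda_k=e^{L^3}$. Start from a state in $T_k$, whose quantities we mark with $*$. We reach $T_{k+1}$ by moves in $U_k$, in four stages. Each stage fails with probability $O(1/L)$, uniformly over the successful outcomes of the previous stage. Applying (3.5) to the stages in reverse order then proves the proposition.

*Stage 1: make $b$ small.* Keep $x$ fixed, and take
$$g=g_*+\frac{2ib_*t\zeta}{1-t\zeta},\qquad t=1-1/\Lambda.$$
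Then
$$b=b_*\frac{1-t^2|\zeta|^2}{|1-t\zeta|^2}>0,\qquad\bar Z=\frac{\bar Z_*-t\zeta Z_*}{1-t\zeta}.$$
Declare success if $\zeta\in\mathbb T$ is at distance at least $1/L$ from both $1$ and $\bar Z_*/Z_*$. In that case $|1-t\zeta|$ and $|\bar Z_*/Z_*-t\zeta|$ lie in $[1/(2L),2]$. The new state $s_0$ therefore satisfies
$$\frac{b_*}{4\Lambda}\le b_0\le\frac{8L^2b_*}\Lambda,\qquad\frac\Lambda{4L}\le|Z_0|\le8L\Lambda,\qquad|S_0|\le33L^2\Lambda b_*. \tag{3.7}$$
For the last bound, integrate $dS$ along the segment $[g_*,g_0]$. This segment has length at most $4Lb_*$, and $Z$ is affine on it.

*Stage 2: make $|Z|$ much larger than $|S|/b$.* Put $\delta=L^{-2}$ and $H=L^3\Lambda b_*$, so that $Y_0<H$. Iterating the move of Lemma 3.2 gives a Markov chain $s_0,s_1,\dots$. Stop at the first time $n=\tau$ at which one of the following holds:

* (i) $Y_n\ge H$;
* (ii) $W_n<\Lambda^{-1/2}W_0$;
* (iii) $b_n>Lb_0$;
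* (iv) $\sum_{j<n}Y_j>LH$.

We have $Y_{n\wedge\tau}\le2H$, and the expected increment of $Y_j$ is at least $Y_j/20$. Hence
$$\mathbb E\sum_{j<\tau}Y_j\le40H.$$
For $j<\tau$, the numbers $Y_j=W_j/b_j$ have a fixed positive lower bound. So $\tau<\infty$ almost surely.

By Markov's inequality, (iv) occurs with probability at most $40/L$. Since $b_n$ is a positive martingale, (iii) occurs with probability at most $1/L$. Since $W_n^{-\delta/5}$ is a positive supermartingale, (ii) occurs with probability at most $\Lambda^{-\delta/10}=e^{-L/10}$.

We check that all the discs used lie in $U_k$. On each of them,
$$|S|\le|S_0|+2\delta(LH+H)\le37H/L=37L^2\Lambda b_*.$$
For $n<\tau$, (3.7) gives
$$|Z_n|=\frac{W_n}{b_n^2}\ge\frac{\Lambda^{1/2}}{4L^3},\qquad b_n=\frac{W_n}{Y_n}\ge\frac{b_*}{64L^4\Lambda^{5/2}}.$$
So on these discs $|Z|\ge\Lambda^{1/2}/(16L^3)$, $|S|/b=O(L^6\Lambda^{7/2})$ and $|S|\le37L^2\Lambda B_k$. These bounds imply (3.6) for large $k$.

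Declare success if (i) holds at time $\tau$ and (iii) does not. Then
$$b\le8L^3b_*/\Lambda,\qquad|Z|\ge\Lambda^2/8,\qquad|S|/b\le37|Z|/L. \tag{3.8}$$

*Stage 3: make $|S|<b$.* Keep $x$ fixed. By (3.2) and (3.8), $Q\ge|Z|^2/4\ge\Lambda^4/256$. Therefore $\{g:S(g,x)=0\}$ is a geodesic of the hyperbolic half-plane, and
$$|S|/b=\sqrt Q\,\sinh d,$$
where $d$ is the distance from $g$ to this geodesic. At the current state, $\sinh d\le74/L$.

If $d=0$, do nothing. Otherwise, let $R$ map $\mathbb D$ conformally onto the side of the geodesic containing the current $g$, with $R(0)=g$. The geodesic corresponds to an arc of $\mathbb T$ of measure
$$1-\tfrac2\pi\arctan\sinh d\ge1-74/L.$$
Use the disc $g(\zeta)=R(t\zeta)$. On the open arc, $S/b\to0$ pointwise as $t\to1$. Take $t$ close to $1$, and apply Markov's inequality to the positive harmonic function $b$. With probability $1-O(1/L)$, the new state satisfies
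$$|S|<b\le8L^4b_*/\Lambda<B_{k+1}.$$
For such a state $Q\le|Z|^2+2|Z|$. Hence $|Z|\ge\Lambda^2/16-1>\Lambda_{k+1}$.

*Stage 4: reduce $|Z|$.* Keep $g$ fixed. Then $S$ is constant and $dZ=ib\,d\xi$, so $Z$ can be any holomorphic function with the given value at $0$. Take
$$Z(\zeta)=Z(0)\exp\frac{2At\zeta}{1-t\zeta},\qquad A=\log\frac{|Z(0)|}{\Lambda_{k+1}}>0.$$
Then
$$|Z|=\Lambda_{k+1}\exp\Big(A\operatorname{Re}\frac{1+t\zeta}{1-t\zeta}\Big)>\Lambda_{k+1},$$
so (3.6) holds on the disc. As $t\to1$, we have $|Z|\to\Lambda_{k+1}$ on $\mathbb T\setminus\{1\}$. Thus the new state lies in $T_{k+1}$ with probability as close to $1$ as we wish. $\square$

### 3.5. The surface

Fix a large $k_0$. We construct discs $F_k$ for $k\ge k_0$, together with decreasing sets $E_k\subset\mathbb T$, each a finite union of closed arcs, such that
$$F_k(E_k)\subset T_k,\qquad m(E_{k-1}\setminus E_k)\le C'k^{-2}.$$
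Here $C'$ is an absolute constant. Begin with a constant disc $F_{k_0}$ in $T_{k_0}$ and with $E_{k_0-1}=E_{k_0}=\mathbb T$.

Given $F_k$ and $E_k$, let $N_k=\overline{E_{k-1}\setminus E_k}$. Choose a non-negative harmonic function $\omega_k$, continuous on $\overline{\mathbb D}$, with $\omega_k=2$ on $N_k$ and $\omega_k(0)\le3C'k^{-2}$. Choose $\rho_k\in(1-1/k,1)$, larger than the preceding radii, such that $\omega_k>1$ on $N_k[\rho_k]$ and $F_k(E_k[\rho_k])\subset U_k$.

Lemma 3.1 and Proposition 3.3 now give $F_{k+1}$ and $E_{k+1}$. We have $F_{k+1}(E_k[\rho_k])\subset U_k$, and $F_{k+1}$ is as close to $F_k$ on $\{|z|\le\rho_k\}$ as we wish.

Take the successive errors small enough. Then $F_k$ converges locally uniformly on $\mathbb D$ to a map $F=(g,x)$ that satisfies (3.1), with $d\xi=2\partial x_1$, and
$$F(\{|z|\le\rho_{k_0}\})\subset U_{k_0},\qquad F\big(E_k[\rho_k]\cap\{|z|\le\rho_{k+1}\}\big)\subset U_k\quad(k\ge k_0). \tag{3.9}$$
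This is possible because each stage has to preserve only finitely many inclusions of compact sets in open sets.

For large $k_0$ all the $E_k$ are non-empty, so $x$ is unbounded. Hence the zeros of $d\xi$ lie in a non-empty closed discrete set $\{z_j\}\subset\mathbb D$. The set
$$\mathcal A=\{z_j\}\cup\bigcup_k\big(N_k[\rho_k]\cap\mathbb D\big)$$
is closed in $\mathbb D$. If $z\notin\mathcal A$ and $\rho_k\le|z|\le\rho_{k+1}$, then $z/|z|\in E_k$, and so $F(z)\in U_k$. Thus $x$ is a conformal maximal immersion on $\mathbb D\setminus\mathcal A$, and $|x|\to\infty$ on this set as $|z|\to1$.

For large $k_0$ we have $\sum\omega_k(0)<1/2$. Let $\mathcal G$ be the Green function of $\mathbb D$. For sufficiently small $\varepsilon_j>0$, the positive superharmonic function
$$\psi=\sum_k\omega_k+\sum_j\varepsilon_j\,\mathcal G(\cdot,z_j)$$
satisfies $\psi(z_*)<1$ at some point $z_*$ near $0$. Also $\psi>1$ on $\mathcal A$.

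Choose a smooth function $\chi$ on $\mathbb D$ with $\chi=1$ on $\mathcal A$ and $\chi=0$ on the closed set $\{\psi\le1\}$. Choose a regular value $c\in(0,1)$, and let $\Sigma$ be the component of $\{\chi\le c\}$ containing $z_*$.

Then $\Sigma$ is closed in $\mathbb D$, misses $\mathcal A$, and has non-empty smooth boundary. So $x|_\Sigma$ is a proper maximal immersion. Since $\psi>1$ on $\partial\Sigma$, Brownian motion started at $z_*$ hits $\partial\Sigma$ with probability at most $\psi(z_*)<1$. Hence $\Sigma$ is not parabolic.

It remains to check the inequalities. Each point of $\Sigma$ is mapped into some $U_k$ with $k\ge k_0$. Since $|x_1|\le r+|h|$, we have $r^2-h^2>-\eta_k(r+|h|)$, that is, $|h|<r+\eta_k$. For large $k_0$, this and $|x|>k_0$ give $|h|<r+\eta$, $r>2$ and $|x|\le3r$.

If $|x|\le1/\eta_k$, then $Q>-1$. Otherwise $k^7<30\log|x|$, and
$$Q>-e^{8k^6}\ge-\exp\big(8(30\log 3r)^{6/7}\big).$$
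This proves Theorem B. $\square$

*Proof of Corollary C.* Let $\chi\ge0$ be a non-zero smooth function with compact support in $(0,1)$, and put $c=\int\chi$. Let $M$ be $\mathbb R^2$ with the metric $(1+\chi(r))^2g_{\rm Eucl}$. Outside the unit disc this metric is Euclidean, and the distance to the origin is $r+c$.

Take the surface of Theorem B with $\eta<c/2$. It is also maximal in $M\times\mathbb R_1$, with the same induced metric. There,
$$\phi=(r+c-|h|)(r+c+|h|)\ge cr/2.$$
This is positive and proper, because $r$ is proper on $\Sigma$. $\square$

## 4. Proof of Theorem D

Identify $\Sigma$ with its image, which is a closed subset of $M$. Its interior is an open set $G\ne M$, carrying a conformal structure for which the inclusion $G\to M$ is harmonic.

Call $w:M\to[0,\infty)$ *admissible* if it is continuous, bounded and not identically zero, has support in $G$, and is subharmonic on $G$. By the strong maximum principle, an admissible function does not attain its supremum.

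If $\Sigma$ is not parabolic, take a bounded harmonic $v$ with $v|_{\partial\Sigma}=0$ and $\sup v=1$. Then $(v-\frac12)_+$, extended by zero, is admissible. We show that no pair $(M,G)$ as above carries an admissible function. The argument counts disjoint tracts, in the spirit of the Denjoy–Carleman–Ahlfors theorem.

**Step 1: passing to a cover.** Put $\ell=2\pi-\int_MK\in(0,\infty)$. Replacing $w$ by $(w-c)_+$ for a suitable $c$, we may assume that $w$ vanishes near a closed smooth disc $B$.

Pass to the $n$-fold cover of $M\setminus B$, lift $G\setminus B$ and $w$, and fill in a disc with any smooth metric. By Gauss–Bonnet, $\ell$ is multiplied by $n$. So we may assume $\ell>2\pi$. Restricting $w$ to a component, we may also assume that $G$ is connected.

**Step 2: barriers.** *There are a compact set $K_0\subset M$ and finitely many $1$-Lipschitz functions $f_j$ on $M$ such that $f_j(x_0)=0$, each $f_j$ is superharmonic on $G\setminus K_0$, and $\max_jf_j\ge r/3$ outside $K_0$.*

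(For the Euclidean plane one can skip Step 1 and take the linear functions $\pm x_1,\pm x_2$.)

For a ray $\gamma$ from $x_0$, let $\beta_\gamma=\lim_{t\to\infty}\big(\operatorname{dist}(\gamma(t),\cdot)-t\big)$. We use the following facts about complete planes of finite total curvature, from [Sh] and [SST, Chapters 3–5].

* The ideal boundary $(M(\infty),d_\infty)$ is a circle of length $\ell$. Each of its points is represented by a ray from $x_0$.
* For almost every large $R$, the set $\{r=R\}$ is a Jordan curve of length $(\ell+o(1))R$. For rays $\gamma,\sigma$ from $x_0$, the distance along this curve between $\gamma(R)$ and $\sigma(R)$ is $(d_\infty(\gamma,\sigma)+o(1))R$.
* $\lim_{t\to\infty}\beta_\gamma(\sigma(t))/t=-\cos\min\{d_\infty(\gamma,\sigma),\pi\}$.

Let $\varepsilon=1/100$, and choose finitely many rays $\gamma_i$ from $x_0$ that are $\varepsilon$-dense in $M(\infty)$. By the second fact, every sufficiently distant point $x$ lies within $2\varepsilon r(x)$ of some $\gamma_i(r(x))$. Put
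$$f_j=\min\{\beta_{\gamma_i}:\ d_\infty(\gamma_i,\gamma_j)\ge2\pi/3\}.$$
Then $\lim f_j(\gamma_j(t))/t\ge1/2$. For every $l$, some $\gamma_i$ occurring in this minimum has $d_\infty(\gamma_i,\gamma_l)\le2\pi/3+2\varepsilon$. Hence $\lim f_j(\gamma_l(t))/t\le1/2+2\varepsilon$. It follows that, outside a compact set,
$$\max_jf_j\ge r/3\qquad\text{and}\qquad f_j\le3r/4\ \text{ for all }j.$$

To prove superharmonicity, choose $r_0$ with $K\ge0$ on $\{r\ge r_0\}$. Let $x$ be a distant point, with $f_j(x)=\beta_{\gamma_i}(x)$. There is a ray $\sigma$ from $x$ along which $\beta_{\gamma_i}(\sigma(t))=f_j(x)-t$. If $\sigma$ met $\{r\le r_0\}$, then $f_j(x)\ge r(x)-2r_0$, contradicting $f_j\le3r/4$. So $K\ge0$ along $\sigma$.

The function $f_j(x)-t+\operatorname{dist}(\sigma(t),\cdot)$ is smooth near $x$ and touches $f_j$ from above at $x$. Its Hessian there is at most $g_M/t$. Since $t$ is arbitrary and the inclusion of $G$ is harmonic, $f_j$ is superharmonic on $G$ outside a compact set.

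**Step 3: many disjoint tracts.** *For every $n$ there are admissible functions $w_1,\dots,w_n$ such that the sets $D_i=\{w_i>0\}$ are connected and pairwise disjoint.*

Normalize $\sup w=1$. By Koebe's theorem, the planar Riemann surface $G$ is conformally a domain in $\mathbb C$. The complement of this domain is non-polar, because $w$ is bounded, subharmonic and non-constant. So Brownian motion $\mathcal B_t$ leaves the domain at a finite time $\tau$. The law of $\mathcal B_\tau$ has no atoms, since points are polar. (Absence of atoms is used in a similar way in [Ne].)

Start at a point where $w>1/2$. With positive probability, the bounded submartingale $w(\mathcal B_t)$ tends to a limit greater than $1/2$ as $t\uparrow\tau$. Split this event, according to the position of $\mathcal B_\tau$, into $n$ disjoint events $\mathcal E_i$ of positive probability.

The functions $v_i(z)=\mathbb P_z(\mathcal E_i)$ are harmonic on $G$, and $\sum v_i\le1$. By Lévy's zero–one law, $v_i(\mathcal B_t)\to1$ almost surely on $\mathcal E_i$. Hence $w_i=(w+v_i-\frac32)_+$ is not identically zero. Where it is positive, $w>1/2$ and $v_i>1/2$. So the $w_i$ are admissible and have disjoint positivity sets. Restrict each one to a component of its positivity set.

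**Step 4: one tract is thin.** Fix $n\ge24\ell$. Let $B_0\supset K_0$ be a closed ball about $x_0$ that meets every $D_i$. Choose $c_i$ with $\max_{B_0}w_i<c_i<\sup w_i$, and put
$$u_i=\frac{(w_i-c_i)_+}{\sup w_i-c_i}.$$
Choose $p_i$ with $u_i(p_i)>9/10$, and a path $P_i\subset D_i$ from $p_i$ to $B_0$.

Take a large $R$ such that $\Gamma=\{r=R\}$ is a Jordan curve of length at most $2\ell R$ enclosing $B_0$ and all the $P_i$. Let $V_i$ be the component of $\{u_i>0,\ r<R\}$ containing $p_i$. Put $J_i=\overline{V_i}\cap\Gamma$. By the maximum principle, $J_i\ne\emptyset$.

We claim that some $J_i$ has diameter at most $R/12$. We may assume that no $J_i$ is a single point. Let $a_i,b_i\in J_i$ realize its diameter. Since $\overline{V_i}$ is connected, $a_i$ and $b_i$ are joined by a crosscut of the disc $\{r\le R\}$ lying in the open set $\{w_i>\max_{B_0}w_i\}$. This crosscut misses the connected set
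$$B_0\cup\bigcup_{j\ne i}\big(P_j\cup\overline{V_j}\big).$$
Therefore one of the two closed arcs of $\Gamma$ from $a_i$ to $b_i$, call it $I_i$, misses every $J_j$ with $j\ne i$.

None of the arcs $I_i$ contains an endpoint of another, so they are pairwise disjoint. Hence $\sum_i\operatorname{diam}J_i\le2\ell R$, which proves the claim.

For this $i$, Step 2 provides a function $f=f_j$ with $f\ge R/3-R/12=R/4$ on $J_i$. The function $\frac45(1+f/R)$ is superharmonic on $V_i$, non-negative on $\overline{V_i}$, and at least $1$ on $J_i$. Since $u_i\le1$, and $u_i=0$ on $\partial V_i\setminus J_i$, the maximum principle gives
$$\frac9{10}<u_i(p_i)\le\frac45\Big(1+\frac{r(p_i)}R\Big).$$
The points $p_1,\dots,p_n$ do not depend on $R$, so this is false for large $R$. $\square$

## 5. Proof of Theorem E

On the strip $M=(-1,1)\times\mathbb R$ consider the metric
$$g_M=\lambda^2(dx^2+dy^2)+dx^2,$$
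where the smooth function $\lambda>0$ is to be chosen. The graph of $u=x$ has induced metric $\lambda^2(dx^2+dy^2)$. So it is spacelike and conformal to the disc.

The graph is maximal, because
$$\sqrt{\det g_M}\;\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}=\partial_x$$
has zero Euclidean divergence. Its projection onto $M$ is therefore a harmonic diffeomorphism. It remains to choose $\lambda$ so that $g_M$ is complete and parabolic.

With $\mu=\lambda/\sqrt{1+\lambda^2}\in(0,1)$, the Dirichlet integral of $g_M$ is
$$\mathcal E(f)=\int\big(\mu f_x^2+\mu^{-1}f_y^2\big)\,dx\,dy .$$
Let $a_n=1-2^{-n}$ and $R_n=[-a_n,a_n]\times[-n,n]$. For even $n\ge2$ put
$$f_n=\max\Big\{\frac{|x|-a_n}{a_{n+1}-a_n},\ |y|-n\Big\}\quad\text{on }R_{n+1}\setminus R_n .$$
Extend $f_n$ by $0$ on $R_n$ and by $1$ outside $R_{n+1}$. Let $V_n$ be the open part of the frame $R_{n+1}\setminus R_n$ where the first term is the larger. On $V_n$ we have $\partial_yf_n=0$. The rest of the frame has area at most $4$, and there $\partial_xf_n=0$ and $|\partial_yf_n|=1$ almost everywhere.

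Choose $\lambda$ with the following three properties.

* $\lambda\ge1$ outside $\bigcup V_n$.
* For even $n$, $\int_{V_n}\mu\,(\partial_xf_n)^2\le1$. Since $\mu<1$, this holds if $\lambda$ is small enough on a large enough compact subset of $V_n$.
* For odd $n$, $\lambda$ is so large inside $R_{n+1}\setminus R_n$ that every path crossing this frame has length at least $1$.

The third property makes $g_M$ complete. The first two give $\mathcal E(f_n)\le1+4\sqrt2<7$.

The average of $1-f_2,\dots,1-f_{2j}$ has compact support, equals $1$ on $R_2$, and has energy at most $7/j$. So $R_2$ has zero capacity. Hence $M$ is parabolic in the classical sense and, being simply connected, is conformal to $\mathbb C$. $\square$
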